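\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist{noitemsep,topsep=4pt}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\FC}{\mathscr C}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\var}{\text{\rm -var}}

\begin{document}

\title{Sharp rough functional limit theorems for the fractional Ornstein-Uhlenbeck process}
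\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that vector valued additive functionals of the fractional Ornstein-Uhlenbeck process converge, together with their iterated integrals, in the $r$-variation rough path topology for every $r>2$. The functions need only be square integrable. All Hermite ranks are allowed, including the critical one, so the limit may have both Wiener and Hermite components. For the H\"older topology we give a necessary and sufficient condition for convergence and find the best exponent for $L^p$ functions, which is attained. Two consequences are a homogenisation theorem under a finite variance assumption, and a rough Breuer-Major theorem under exactly the hypotheses of the classical one. The main tool is an inequality of L\'epingle type for functions of Gaussian processes.
\end{abstract}

{\scriptsize {\it keywords:} fractional noise, central and non-central limit theorems, rough paths, variation inequality, H\"older topology, homogenisation}

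\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $y_t$ be the stationary fractional Ornstein-Uhlenbeck process (fOU) with Hurst parameter $H\in(0,1)\setminus\{\frac12\}$ and standard Gaussian marginal $\mu$, and let $y^\epsilon_t=y_{t/\epsilon}$. The effective dynamics of a slow variable driven by this noise are determined by the limits of the path integrals and iterated integrals
\begin{equation}\label{def-X}
X^{k,\epsilon}_t=\alpha_k(\epsilon)\int_0^tG_k(y^\epsilon_s)\,ds,\qquad
\XX^\epsilon_{s,t}=\int_s^t(X^\epsilon_u-X^\epsilon_s)\otimes dX^\epsilon_u,
\end{equation}
where $X^\epsilon=(X^{1,\epsilon},\dots,X^{N,\epsilon})$ and the $G_k\in L^2(\mu)$ are centred. The scale depends on the Hermite rank $m_k$ of $G_k$. With $H^*(m)=m(H-1)+1$, it is
\[
\alpha_k(\epsilon)=\begin{cases}
\epsilon^{-1/2},&\text{if }H^*(m_k)<\frac12,\\
(\epsilon|\ln\epsilon|)^{-1/2},&\text{if }H^*(m_k)=\frac12,\\
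\epsilon^{H^*(m_k)-1},&\text{if }H^*(m_k)>\frac12.
\end{cases}
\]
Square integrability is enough for convergence in finite dimensional distributions. This article asks what more is needed in the topologies for which differential equations depend continuously on their drivers. For the variation topology the answer is that nothing more is needed.

Let us first recall what is known about the path $X^\epsilon$ itself. A single component converges to a Wiener process in the first two cases \cite{BM83,BH02,BC09} and to a Hermite process in the third \cite{DM79,Taq79}. Gehringer and Li \cite[Theorem A]{GL22} proved the joint convergence of components of all three types. They obtained it in the H\"older space $\C^\gamma$ for $G_k\in L^{p_k}(\mu)$ and $\gamma<(H^*(m_k)\vee\frac12)-\frac1{p_k}$, assuming $p_k>6$ for the Wiener components and $H^*(m_k)-\frac1{p_k}>\frac12$ for the others. Their moment bounds come from \cite{NN20,CNN20}, where tightness in the Breuer-Major theorem is proved for $L^p$ functions with $p>2$. In the uniform topology this extra integrability has recently been removed, first by Mansanarez, Poly and Zheng \cite{MPZ26} under a non-determinism or decimation assumption, and then in general by Milesis and Zheng \cite{MZ26} through an $L^2$ maximal inequality.

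The known results on the pair $\X^\epsilon=(X^\epsilon,\XX^\epsilon)$ require considerably more. In \cite{GL20} its convergence is shown for functions with exponentially decaying Hermite coefficients, and the ranks with $H^*(m_k)\in[0,\frac12]$ are excluded. An extension to Volterra processes, again with conditions on the coefficients and the rank, is given in \cite{GLS21}. For Gaussian sequences with $m$-th power summable correlations, Elad Altman, Klose and Perkowski \cite{EKP26} proved convergence in the $r$-variation rough path topology for functions of rank at least $m$ in the Malliavin-Sobolev space $\mathbb D^{m,4}$. None of these results covers, for instance, a centred indicator function.

\subsection*{Main results}

We work on the time interval $[0,1]$; other horizons follow by rescaling. The rough path spaces $\FC^{r\var}$ and $\FC^\gamma$, and the homogeneous H\"older norm $\|\cdot\|_{\gamma;I}$, are defined in \S\ref{sec-rough}. The Hermite polynomials $H_j$ have leading coefficient $1$. We write $\rho(t)=\E(y_0y_t)$ and $\kappa=\lim_{t\to\infty}t^{2-2H}\rho(t)$.

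\begin{convention}
As in \cite{GL22}, the functions are ordered so that $H^*(m_k)\le\frac12$ exactly when $k\le n$. We set $h_k=H^*(m_k)\vee\frac12$ and call $G_k$ \emph{critical} if $H^*(m_k)=\frac12$.
\end{convention}

\begin{maintheorem}\label{thm-A}
Let $H\in(0,1)\setminus\{\frac12\}$ and let $G_k=\sum_{j\ge m_k}c_{k,j}H_j\in L^2(\mu)$ have Hermite rank $m_k\ge1$, for $k=1,\dots,N$.
\begin{enumerate}
\item There is a random rough path $\X=(X,\XX)$ for which the following holds.
\begin{itemize}
\item[(a)] For every $r\in(2,3)$, $\X^\epsilon\to\X$ weakly in $\FC^{r\var}$. Jointly with this, each $X^{k,\epsilon}$ with $k>n$ converges in $r'$-variation for every $r'>1/h_k$.
\item[(b)] Let $0<\gamma<\min_kh_k$ and suppose that $\X^\epsilon$ takes values in $\FC^\gamma$, which is automatic if $\gamma\le\frac12$. Then $\X^\epsilon\to\X$ weakly in $\FC^\gamma$ if and only if
\begin{equation}\label{criterion}
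\lim_{\epsilon\to0}\frac1\epsilon\,\P\big(\|\X^\epsilon\|_{\gamma;[0,\epsilon]}>\lambda\big)=0\qquad\text{for every }\lambda>0.
\end{equation}
\item[(c)] Let $0<\gamma<\min_kh_k$ and define $p_k$ by $\gamma=h_k-\frac1{p_k}$. Then $\X^\epsilon\to\X$ weakly in $\FC^\gamma$ if, for every $k$ and as $u\to\infty$,
\[
\mu(|G_k|>u)=\begin{cases}o\big(u^{-p_k}(\ln u)^{p_k/2}\big),&\text{if $G_k$ is critical},\\ o(u^{-p_k}),&\text{otherwise}.\end{cases}
\]
In particular, $G_k\in L^{p_k}(\mu)$ is sufficient.
\item[(d)] The exponent in (c) is optimal. For every $m\ge1$ and $p\in[2,\infty)$ there is a function in $L^p(\mu)$ of rank $m$ whose path integral converges in $\C^\gamma$ for no $\gamma>(H^*(m)\vee\frac12)-\frac1p$.
\end{itemize}
\item The limit is as follows.
\begin{itemize}
\item[(1)] $X=(X^W,X^Z)$ is the process of Theorem \ref{thm-fdd} below. Thus $X^W\in\R^n$ is a Wiener process, independent of the vector $X^Z\in\R^{N-n}$ of Hermite processes.
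\item[(2)] For $k,l\le n$ we have $\E(X^k_sX^l_t)=2(s\wedge t)A^{k,l}$, where
\[
A^{k,l}=\begin{cases}
\int_0^\infty\E\big(G_k(y_0)G_l(y_u)\big)du,&\text{if neither function is critical},\\
m!\,c_{k,m}c_{l,m}\,\kappa^m,&\text{if both are critical, of rank }m,\\
0,&\text{otherwise}.
\end{cases}
\]
\item[(3)] $\XX^{k,l}_{s,t}=\int_s^t(X^k_u-X^k_s)\,dX^l_u$ is a Stratonovich integral if $k,l\le n$, and a Young integral otherwise.
\end{itemize}
\end{enumerate}
\end{maintheorem}

\begin{remark}
The range $r>2$ cannot be enlarged unless $X^W=0$. By (d) with $p=2$, a Wiener component may fail to converge in every H\"older space, so (a) has no H\"older counterpart. For $N=1$, part (b) is a criterion for ordinary H\"older convergence. Since tightness can be checked componentwise, it also decides when the unlifted vector $X^\epsilon$ converges in $\C^\gamma$. Parts (b) and (c) are analogues of the theorem of Ra\v{c}kauskas and Suquet \cite{RS04} for independent variables; see \cite{Gir14} for mixing sequences.
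\end{remark}

As an application we obtain homogenisation with no condition on the ranks, the Hermite coefficients or the higher moments.

\begin{maintheorem}\label{thm-B}
Let $G_1,\dots,G_N$ be as in Theorem \ref{thm-A}, let $G_0\in L^1(\mu)$ have mean $\bar G_0$, and let $f_0,\dots,f_N\in\C_b^3(\R^d,\R^d)$. Then the solutions of
\[
\dot x^\epsilon_t=\sum_{k=1}^N\alpha_k(\epsilon)f_k(x^\epsilon_t)G_k(y^\epsilon_t)+f_0(x^\epsilon_t)G_0(y^\epsilon_t),\qquad x_0^\epsilon=x_0,
\]
converge weakly in $r$-variation, for every $r>2$, to the solution of the rough differential equation $dx_t=\sum_{k=1}^Nf_k(x_t)\,d\X^k_t+\bar G_0f_0(x_t)\,dt$ started at $x_0$. If $G_0$ is bounded and \eqref{criterion} holds for some $\gamma\in(\frac13,\frac12)$, they also converge in $\C^\gamma$.
\end{maintheorem}

The proof of Theorem \ref{thm-A}(a) uses very little about the fOU, and it gives the following general result. Here $\mu_D$ is the standard Gaussian measure on $\R^D$.

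\begin{maintheorem}\label{thm-C}
Let $Y$ be a stationary centred Gaussian process in $\R^D$, $D<\infty$, with $Y_0\sim\mu_D$. Either $Y$ is indexed by $\R$ and jointly measurable, or it is indexed by $\mathbb Z$ and we set $Y_t=Y_{\lfloor t\rfloor}$. Suppose that $u\mapsto|\E(Y_0\otimes Y_u)|^m$ is integrable, and that the components of $G\in L^2(\mu_D;\R^N)$ have Hermite rank at least $m\ge1$. Then, for every $r\in(2,3)$, the canonical lift of $t\mapsto T^{-1/2}\int_0^{tT}G(Y_s)\,ds$ converges weakly in $\FC^{r\var}$, as $T\to\infty$, to
\begin{equation}\label{BRP}
\Big(W_t,\ \int_s^t(W_u-W_s)\otimes dW_u+(t-s)\Gamma\Big).
\end{equation}
The integral is It\^o's and $W$ is a Wiener process with covariance $\Gamma+\Gamma^\top$. With $C(u)=\E[G(Y_0)\otimes G(Y_u)]$, we have $\Gamma=\int_0^\infty C(u)\,du$ in continuous time and $\Gamma=\frac12C(0)+\sum_{u\ge1}C(u)$ in discrete time.
\end{maintheorem}

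This is the limit theorem of \cite{EKP26}, written for linearly interpolated sums, with $\mathbb D^{m,4}$ replaced by $L^2$. The term $\frac12C(0)$ comes from the interpolation.

The key estimate is Proposition \ref{prop-variation}. In the setting of Theorem \ref{thm-C}, for scalar functions $F,G$ of rank at least $m$, $r>2$ and $T\ge1$, it gives
\begin{align*}
\E\,\Big|\int_0^\cdot G(Y_s)\,ds\Big|^2_{r\var;[0,T]}&\lesssim T\,\|G\|_2^2,\\
\E\,\Big|\iint_{\cdot<s<t<\cdot}F(Y_s)G(Y_t)\,ds\,dt\Big|_{\frac r2\var;[0,T]}&\lesssim T\,\|F\|_2\|G\|_2 .
\end{align*}
These are analogues of L\'epingle's inequality for martingales \cite{Lep76}. The first strengthens the $L^2$ maximal inequality of \cite{MZ26} for stationary inputs. We do not treat the general non-stationary arrays of that paper.

Several ingredients of the proof are known. Diagram estimates at weakly correlated times go back to Taqqu \cite{Taq77}, see also \cite{Arc94,BS13}, and Lemma \ref{lem-graph}(a) is essentially in \cite{GL20}. Truncation at the level of the standard deviation, with a separate treatment of the low chaoses of the square, is also central in \cite{MZ26}. Lowering the truncation level with the scale is an idea from bracketing \cite{Oss87}. We add two devices. Sampling time along a hard-core point process gives Rosenthal inequalities for single and iterated integrals at once. A recursion in the length of the interval then turns these into a bound on the variation, without a logarithmic loss.

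\section{Preliminaries}

We write $\|\cdot\|_p$ for $L^p$ norms, and $\lesssim$ for an inequality up to a constant that does not depend on $\epsilon$ or on the intervals involved. Tensors carry the Hilbert-Schmidt norm.

\subsection{Rough paths}\label{sec-rough}

For a path $X$ and $I=[s,t]$ we write $X_I=X_{s,t}=X_t-X_s$. An absolutely continuous path has the canonical lift $\X=(X,\XX)$, defined as in \eqref{def-X}. By Chen's relation $\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}$, the quantity
\[
\|\X_{s,t}\|=|X_{s,t}|\vee(2|\XX_{s,t}|)^{1/2}
\]
is subadditive: $\|\X_{s,t}\|\le\|\X_{s,u}\|+\|\X_{u,t}\|$. We set
\[
\|\X\|_{r\var;I}=\sup\Big(\sum_i\|\X_{t_i,t_{i+1}}\|^r\Big)^{1/r},\qquad
\|\X\|_{\gamma;I}=\sup_{s<t\in I}\frac{\|\X_{s,t}\|}{(t-s)^\gamma},
\]
where the first supremum is over partitions of $I$. Let $w_\gamma(\X,\delta)$ be the second supremum restricted to $s<t$ in $[0,1]$ with $t-s\le\delta$. Single bars denote the usual variation and H\"older seminorms of $X$ or $\XX$.

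The Polish spaces $\FC^{r\var}$ and $\FC^\gamma$ are the closures of the lifts of smooth paths started at $0$, under the distances
\[
|X-X'|_{r\var}+|\XX-\XX'|_{\frac r2\var}\qquad\text{and}\qquad|X-X'|_\gamma+|\XX-\XX'|_{2\gamma}.
\]
For $N=1$ we have $\XX_{s,t}=\frac12X_{s,t}^2$, and $\FC^\gamma$ is the usual separable H\"older space. If $\dot X\in L^{1/(1-\gamma)}$, then $\X\in\FC^\gamma$ by H\"older's inequality.

We use three standard facts, see \cite[Chapters 5, 8 and 9]{FV10}. The first two follow from the Arzel\`a-Ascoli theorem and interpolation. They involve the condition
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{\epsilon\to0}\P\big(w_\gamma(\X^\epsilon,\delta)>\lambda\big)=0\qquad\text{for all }\lambda>0.
\end{equation}
\begin{itemize}
\item[(R1)] Canonical lifts $\X^\epsilon$ are tight in $\FC^{r\var}$, as $\epsilon\to0$, if \eqref{equi} holds with $\gamma=0$ and $\|\X^\epsilon\|_{r'\var}$ is bounded in probability for some $r'<r$. The same holds for unlifted paths.
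\item[(R2)] Random elements $\X^\epsilon$ of $\FC^\gamma$ are tight, as $\epsilon\to0$, if and only if \eqref{equi} holds.
\item[(R3)] Let $r'<2<r$ and $\frac1r+\frac1{r'}>1$. Adjoining to $\X\in\FC^{r\var}$ a path of finite $r'$-variation, with the missing iterated integrals defined as Young integrals, is a continuous operation. The same holds for the corresponding H\"older norms.
\end{itemize}

\begin{lemma}\label{lem-det}
Let $X,Z$ be absolutely continuous paths and $r>2$.
\begin{itemize}
\item[(a)] If $\Delta$ is a matrix of operator norm at most $c$ and $U=\Delta X+Z$, then $\|\mathbf U\|_{r\var;I}\le c\|\X\|_{r\var;I}+2|Z|_{1\var;I}$.
\item[(b)] If $I$ is divided into intervals $I_1,\dots,I_K$, then
\[
\|\X\|_{r\var;I}\le\sum_i\|\X_{I_i}\|+2\Big(\sum_i\|\X\|^r_{r\var;I_i}\Big)^{1/r}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lift of $\Delta X$ has increments of norm at most $c\|\X_{s,t}\|$, so we may take $\Delta=\mathrm{Id}$. Let $V=\|\X\|_{r\var;[s,t]}$ and $z=|Z|_{1\var;[s,t]}$. The cross integrals $\int_s^tX_{s,u}\otimes dZ_u$ and $\int_s^tZ_{s,u}\otimes dX_u=\int_s^tdZ_u\otimes X_{u,t}$ are bounded by $Vz$. Hence $\|\mathbf U_{s,t}\|\le V+2z$. Now apply Minkowski's inequality and the superadditivity of $V^r$ and $z$.

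(b) Each interval of a partition of $I$ consists of some complete intervals $I_i$ and at most two end pieces, each contained in a single $I_i$. Apply subadditivity, and then Minkowski's inequality to the left, middle and right parts.
\end{proof}

\subsection{Gaussian chaos and diagrams}

Let $D\in\N\cup\{\infty\}$ and let $\Pi_j$ be the projection of $L^2(\mu_D)$ onto the $j$-th chaos. A function has rank at least $m$ if $\Pi_jg=0$ for $j<m$. Polynomials in finitely many coordinates are dense in $L^p(\mu_D)$ for $p<\infty$. Nelson's hypercontractivity theorem \cite[Chapter 5]{Jan97} gives
\begin{equation}\label{hyper}
\|\Pi_jg\|_2\le(\beta-1)^{-j/2}\|g\|_\beta,\qquad1<\beta\le2.
\end{equation}
Our estimates are proved in the following setting. The case $D=\infty$ is needed for the H\"older criterion.

\begin{assumption}\label{ass}
$(Y_t)_{t\ge0}$ is a jointly measurable centred Gaussian process in $\R^D$ with $Y_t\sim\mu_D$. The matrix $\E(Y_s\otimes Y_t)$ has operator norm at most $\theta(t-s)$. Here $\theta:\R\to[0,1]$ is even and measurable, equals $1$ on $[-1,1]$, and tends to $0$ at infinity.
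\end{assumption}

For $T\ge1$ and $j\ge0$ we set
\[
\Lambda_j(T)=\int_0^T\theta(t)^j\,dt,\qquad\sigma_j(T)=\sqrt{T\Lambda_j(T)},
\]
with $0^0=1$. The scale $\sigma_j(T)$ is non-increasing in $j$, and for $1\le K\le T$ and $m\ge1$,
\begin{equation}\label{sigma}
\sqrt T\le\sigma_j(T)\le\sigma_0(T)=T,\qquad\sigma_j(T/K)\le\frac{\sigma_j(T)}{\sqrt K},\qquad\sigma_1(T)\le\sigma_m(T)^{2-\frac1m}.
\end{equation}
The last bound follows from $\Lambda_1\le T^{1-1/m}\Lambda_m^{1/m}$ and $\Lambda_m\ge1$.

A \emph{graph} on $\{1,\dots,v\}$ is a symmetric array $\nu=(\nu_{ij})$ of non-negative integers with $\nu_{ii}=0$. Its degrees are $d_i=\sum_j\nu_{ij}$. We write $\theta^\nu(t)=\prod_{i<j}\theta(t_i-t_j)^{\nu_{ij}}$.

\begin{lemma}\label{lem-diagram}
Under Assumption \ref{ass}, polynomials $g_1,\dots,g_v$ satisfy
\begin{equation}\label{diagram}
\Big|\E\prod_{i=1}^vg_i(Y_{t_i})\Big|\le\sum_\nu\theta^\nu(t)\prod_{i=1}^v(v-1)^{d_i/2}\|\Pi_{d_i}g_i\|_2.
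\end{equation}
The joint cumulant obeys the same bound with the sum restricted to connected graphs. For $v=4$, the covariance of the product of the first two factors with that of the last two obeys it with the sum restricted to graphs having an edge between $\{1,2\}$ and $\{3,4\}$.
\end{lemma}

\begin{proof}
Write $\Pi_{d}g_i$ as the Wick polynomial of a symmetric $d$-tensor $F_{i,d}$, so that $\|\Pi_dg_i\|_2=\sqrt{d!}\,|F_{i,d}|$. By the diagram formula \cite[Chapter 3]{Jan97}, the expectation is a sum over the degrees $d_i$ and over all pairings of the indices of the tensors $F_{i,d_i}$ in which no tensor is paired with itself. The cumulant and the covariance retain only the pairings described in the statement.

Each pairing contributes a full contraction of the tensors, with the matrix $\E(Y_{t_i}\otimes Y_{t_j})$ inserted on every edge from $i$ to $j$. Absorb each matrix into one of its two tensors, and contract the tensors one after another. By Cauchy-Schwarz the result is at most $\theta^\nu(t)\prod_i|F_{i,d_i}|$. There are $\prod_id_i!/\prod_{i<j}\nu_{ij}!$ pairings with graph $\nu$. The claim follows since $d_i!/\prod_j\nu_{ij}!\le(v-1)^{d_i}$.
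\end{proof}

\subsection{The fractional Ornstein-Uhlenbeck process}\label{sec-fou}

The fOU is $y_t=c_H\int_{-\infty}^te^{-(t-s)}dB^H_s$, where $B^H$ is a fractional Brownian motion and $c_H$ makes the variance $1$. By \cite{CKM03}, $\rho(t)\sim\kappa t^{2H-2}$ with $\kappa\ne0$, and the spectral density is $f(x)=c|x|^{1-2H}/(1+x^2)$ with $c>0$. In particular $y$ is ergodic.

For $h\in(\frac12,1)$, the Hermite process $Z^{h,m}_t$ is a normalised multiple of the $m$-fold Wiener-It\^o integral of $\xi\mapsto\int_0^t\prod_{j=1}^m(s-\xi_j)_+^{-1/2-(1-h)/m}ds$. We use the following part of \cite[Theorem A]{GL22}.

\begin{theorem}[Gehringer-Li]\label{thm-fdd}
For centred $G_k\in L^2(\mu)$, the finite dimensional distributions of $X^\epsilon$ converge to those of a process $X=(X^W,X^Z)$. Here $X^W=(X^1,\dots,X^n)$ is a centred, possibly degenerate, Wiener process independent of $X^Z$. For $k>n$, $X^k$ is a constant multiple of $Z^{h_k,m_k}$, and these Hermite processes are built from a common white noise.
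\end{theorem}

We also need the decorrelation of whole pieces of the path. Let $\mathscr H_t$ be the closed linear span of $\{y_{t+s}:s\in[0,1]\}$ in $L^2(\Omega)$.

\begin{lemma}\label{lem-block}
If $U\in\mathscr H_0$, $V\in\mathscr H_t$ and $t\ge4$, then $|\E(UV)|\lesssim t^{2H-2}\|U\|_2\|V\|_2$.
\end{lemma}

\begin{proof}
The distribution $\rho-\rho''$ is the Fourier transform of $c|x|^{1-2H}$, so on $(0,\infty)$ it is a multiple of $t^{2H-2}$. Hence $\rho$ is smooth there, and $\rho$, $\rho''$, $\rho^{(4)}$ are $O(t^{2H-2})$ at infinity. By interpolation, so are $\rho'$ and $\rho'''$.

We may assume $U=\int y_u\,\phi(du)$ and $V=\int y_{t+s}\,\psi(ds)$, with finitely supported signed measures $\phi,\psi$ on $[0,1]$. Then $\|U\|_2^2=\int|\hat\phi|^2f$. Let $\chi$ be a smooth cut-off, equal to $1$ on $[0,1]$ and supported in $(-1,2)$. The function $1/f$ is integrable near $0$ and is $O(x^4)$ at infinity. So for smooth $w$, Parseval's identity and Cauchy-Schwarz give
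\[
\Big|\int w\,d\phi\Big|\lesssim\|U\|_2\Big(\int\frac{|\widehat{\chi w}|^2}f\Big)^{1/2}\lesssim\|U\|_2\,\|w\|_{\C^2([-1,2])}.
\]
Apply this in both variables to $\E(UV)=\iint\rho(t+s-u)\,\phi(du)\psi(ds)$. The resulting bound is a multiple of $\|U\|_2\|V\|_2\|\rho\|_{\C^4([t-3,t+3])}$.
\end{proof}

Choose an orthonormal basis of $\mathscr H_0$. For an integer $j\ge0$, let $Y_j\in\R^\infty$ be this basis shifted in time by $j$, and put $Y_t=Y_{\lfloor t\rfloor}$. We call $Y$ the \emph{block process}. Any measurable functional of $(y_{j+s})_{s\in[0,1]}$ is almost surely of the form $g(Y_j)$, with $g$ independent of $j$.

Both $y$ and the block process satisfy Assumption \ref{ass} with $\theta(t)=1\wedge C|t|^{2H-2}$, for $C$ large. From now on, for the fOU, we put $T=1/\epsilon\ge3$ and $a_k(T)=T/\alpha_k(\epsilon)$, so that
\[
X^{k,\epsilon}_t=\frac1{a_k(T)}\int_0^{tT}G_k(y_s)\,ds.
\]
Thus $a_k(T)=\sqrt{T\ln T}$ if $G_k$ is critical, and $a_k(T)=T^{h_k}$ otherwise. Integrating $\theta^{m_k}$ shows that
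\begin{equation}\label{scales}
\sigma_{m_k}(\ell)\lesssim(\ell/T)^{h_k}a_k(T)\qquad\text{for }1\le\ell\le T,
\end{equation}
and that $\Lambda_{m_k}$ is slowly varying for $k\le n$.

\section{Applications}

\subsection{The fluctuation problem}

\begin{proof}[Proof of Theorem \ref{thm-B}]
We may take $r<3$. Let $V^\epsilon_t=\int_0^tG_0(y^\epsilon_s)\,ds$. By the ergodic theorem, $V^\epsilon_t\to\bar G_0t$ uniformly on $[0,1]$, almost surely. Also $\E|V^\epsilon|_{1\var}\le\|G_0\|_1$. By interpolation, $V^\epsilon$ converges in probability in $r'$-variation for every $r'>1$. Theorem \ref{thm-A}(a) and (R3) now show that the canonical lift of $(X^\epsilon,V^\epsilon)$ converges weakly in $\FC^{r\var}$.

The path $x^\epsilon$ solves the rough differential equation driven by this lift. For $\C^3_b$ vector fields the solution is a continuous function of the driver, both in $r$-variation for $r<3$ and in the $\gamma$-H\"older topology for $\gamma>\frac13$ \cite[Chapter 10]{FV10}. This proves the first claim. If $G_0$ is bounded, $V^\epsilon$ converges in every H\"older norm of exponent less than $1$, and the second claim follows in the same way from Theorem \ref{thm-A}(b).
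\end{proof}

\subsection{The optimal H\"older exponent}

We deduce part (d) of Theorem \ref{thm-A} from part (b), with $N=1$. Put $h=H^*(m)\vee\frac12$ and
\[
F(x)=e^{x^2/(2p)}(1+x^2)^{-1/p},\qquad G=F-\sum_{j\le m}\Pi_jF+H_m .
\]
Then $G\in L^p(\mu)$ has rank $m$, and $G(x)=e^{(1+o(1))x^2/(2p)}$ as $x\to\infty$. It suffices to consider $\gamma\in(h-\frac1p,h)$, so that $p'=1/(h-\gamma)>p$. Let $\xi$ be the $\gamma$-H\"older seminorm of $\int_0^\cdot G(y_s)ds$ on $[0,1]$. By scaling, \eqref{criterion} implies $\P(\xi>u)\le u^{-p'+o(1)}$.

Choose $\delta\in(0,1]$ so small that $\varrho=\min_{[0,\delta]}\rho$ is positive and $p/\varrho^2<p'$. The continuous process $z_s=y_s-\rho(s)y_0$ is independent of $y_0$. Choose $M$ with $\P(\sup_{[0,1]}|z|\le M)\ge\frac12$. The event $\{y_0>x,\ \sup_{[0,1]}|z|\le M\}$ has probability $e^{-(1+o(1))x^2/2}$. On it $y_s\ge\varrho x-M$ for $s\le\delta$, and so
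\[
\xi\ge\int_0^\delta G(y_s)\,ds\ge e^{(\varrho^2-o(1))x^2/(2p)}.
\]
Hence $\P(\xi>u)\ge u^{-p/\varrho^2-o(1)}$, and \eqref{criterion} fails.\qed

\section{Proof of Theorem A}

In \S\ref{sec-lemmas}--\S\ref{sec-lift} we work under Assumption \ref{ass}. We prove moment bounds on a fixed interval, turn them into a variation inequality, and identify the limit of the iterated integrals. We return to the fOU in \S\ref{sec-conclusion}.

\subsection{Preliminary lemmas}\label{sec-lemmas}

\begin{lemma}\label{lem-graph}
Let $I$ be an interval of length $T\ge1$ and $\nu$ a graph on $\{1,\dots,v\}$.
\begin{itemize}
\item[(a)] For every even measurable $\phi:\R\to[0,1]$,
\[
\int_{I^v}\phi^\nu(t)\,dt\le\prod_{i=1}^v\Big(4T\int_0^T\phi^{d_i}\Big)^{1/2}.
\]
\item[(b)] Suppose that $\nu_{12}\ge1$, $d_1\ge m$, and $\Lambda_m$ is slowly varying. Then for fixed $\delta\in(0,1)$, as $T\to\infty$,
\[
\int_{I^v}\theta^\nu(t)\,\ind_{\{|t_1-t_2|\ge\delta T\}}\,dt=o\Big(\sigma_m(T)\prod_{i\ge2}\sigma_{d_i}(T)\Big).
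\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi(d)=\int_{-T}^T\phi^d$, $d_i^+=\sum_{j>i}\nu_{ij}$ and $d_i^-=d_i-d_i^+$. Integrate out $t_1,t_2,\dots$ in this order, using H\"older's inequality each time. This bounds the integral by $\prod_i\Phi(d_i^+)$. The reverse order gives $\prod_i\Phi(d_i^-)$. By H\"older's inequality again, $\Phi(d_i^+)\Phi(d_i^-)\le\Phi(0)\Phi(d_i)$. The geometric mean of the two bounds gives (a).

For (b) take $\phi=\theta$. In the first bound, the factor $\Phi(d_1^+)=\Phi(d_1)$ improves to
\[
\Big(2\int_{\delta T}^T\theta^{d_1}\Big)^{1/d_1}\Phi(d_1)^{1-1/d_1}\le2\big(\Lambda_m(T)-\Lambda_m(\delta T)\big)^{1/d_1}\Lambda_m(T)^{1-1/d_1}.
\]
This is $o(\Lambda_m(T))$. Since $\Phi(d_1^-)=2T$, the geometric mean gives the claim.
\end{proof}

Fix an integer $m\ge1$ and write $\sigma=\sigma_m(T)$. For $g\in L^2(\mu_D)$ define
\[
[g]_T^2=\sum_{j\ge0}\sigma_{j\wedge m}(T)^2\,\|\Pi_jg\|_2^2 .
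\]
This norm increases with $T$ and is at least $\sigma\|g\|_2$. If $g$ has rank at least $m'$, where $m'\le m$, then $[g]_T\le\sigma_{m'}(T)\|g\|_2$. Truncations and powers of such a function no longer have rank $m'$, and we control them as follows.

\begin{lemma}\label{lem-norm}
For $g\in L^2(\mu_D)$ and an interval $I$ of length $T\ge1$,
\[
\Big\|\int_Ig(Y_t)\,dt\Big\|_2\le\sqrt2\,[g]_T,\qquad[g]_T\lesssim\sigma^2\|g\|_1+\sigma\|g\|_2 ,
\]
where the implicit constant depends only on $m$.
\end{lemma}

\begin{proof}
By \eqref{diagram} with $v=2$ and density, $|\E[g(Y_s)g(Y_t)]|\le\sum_j\theta(t-s)^j\|\Pi_jg\|_2^2$. Integrating gives the first bound.

For the second, the term $j=0$ is at most $T\|g\|_1\le\sigma^2\|g\|_1$, and the terms $j\ge m$ together give at most $\sigma\|g\|_2$. Let $1\le j<m$ and $\beta=\frac{2m}{2m-1}$. By \eqref{hyper} and \eqref{sigma}, $\sigma_j(T)\|\Pi_jg\|_2\lesssim\sigma^{2/\beta}\|g\|_\beta$. This is the $L^\beta$ norm of $g$ for the measure $\sigma^2\mu_D$, so it is at most the larger of the $L^1$ and $L^2$ norms for that measure.
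\end{proof}

\subsection{Moment bounds}

We begin with inequalities of Rosenthal type. Put
\[
M_{q,T}(g)=[g]_T+\sigma^{2/q}\|g\|_q .
\]

\begin{proposition}\label{prop-rosenthal}
Let $f,g$ be bounded measurable functions and $I$ an interval of length $T\ge1$. With constants depending only on $q$, $m$ and $\theta$,
\begin{align}
\Big\|\int_Ig(Y_t)\,dt\Big\|_q&\lesssim M_{q,T}(g),&&q\in2\N,\label{ros1}\\
\Big\|\iint_{s<t\in I}f(Y_s)g(Y_t)\,ds\,dt\Big\|_{q/2}&\lesssim M_{q,T}(f)M_{q,T}(g),&&q\in4\N.\label{ros2}
\end{align}
\end{proposition}

\begin{proof}
Normalise so that $M_{q,T}(f)=M_{q,T}(g)=1$. Then
\begin{equation}\label{pmoments}
\|f\|_p^p\le\sigma^{-2},\qquad\|g\|_p^p\le\sigma^{-2}\qquad\text{for }2\le p\le q,
\end{equation}
because this holds at $p=2$ and at $p=q$. Let $\beta=\min(\frac q{q-1},\frac{2m}{2m-1})$ and
\[
[\psi]^*=\sup_{j\ge0}\,(\beta-1)^{j/2}\sigma_{j\wedge m}(T)\|\Pi_j\psi\|_2 .
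\]
Clearly $[\psi]^*\le[\psi]_T$. By \eqref{hyper} and \eqref{sigma}, also $[\psi]^*\le\max(\sigma^2\|\psi\|_1,\sigma^{2/\beta}\|\psi\|_\beta)$. It follows that
\begin{equation}\label{products}
[\psi]^*\le1\quad\text{if $\psi$ is a product of $b$ factors from $\{f,g\}$ with $1\le b\le q-1$.}
\end{equation}
Indeed, for $b=1$ use the first bound. For $b\ge2$ use the second, together with H\"older's inequality and \eqref{pmoments}, noting that $b\beta\le q$.

\smallskip
\textbf{Step 1, Separated times.}
Let $\eta=(\beta-1)/(2q)$ and choose $L$ with $\theta\le\eta$ outside $[-L,L]$. Let $I^v_L$ be the set of $t\in I^v$ with $|t_i-t_j|>L$ for all $i\ne j$. We claim that, for $v\le q$ and bounded $\psi_i$,
\begin{equation}\label{separated}
\int_{I^v_L}\Big|\E\prod_{i=1}^v\psi_i(Y_{t_i})\Big|\,dt\lesssim\prod_{i=1}^v[\psi_i]^* .
\end{equation}
For $t\in I^v_L$ we have $(v-1)\theta(t_i-t_j)\le\frac12$, so the right-hand side of \eqref{diagram} depends continuously on the functions in $L^2$. Approximating in $L^q$ by polynomials, we see that \eqref{diagram} holds for the $\psi_i$.

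Now apply Lemma \ref{lem-graph}(a) with $\phi=\theta\ind_{\{|t|>L\}}$, for which $T\int_0^T\phi^d\le\eta^{d-m}\sigma_{d\wedge m}(T)^2$. A vertex $i$ of degree $d$ contributes at most
\[
2q^{d/2}\eta^{(d-m)/2}\sigma_{d\wedge m}(T)\|\Pi_d\psi_i\|_2\le2\eta^{-m/2}\,2^{-d/2}[\psi_i]^* .
\]
Since $\sum_\nu\prod_i2^{-d_i/2}=\sum_\nu\prod_{i<j}2^{-\nu_{ij}}<\infty$, this proves \eqref{separated}.

\smallskip
\textbf{Step 2, Hard-core sampling.}
Let $\mathcal P$ be a Poisson process on $\R$ of unit intensity, independent of $Y$, and let
\[
\mathcal A=\{t\in\mathcal P\cap I:\ \mathcal P\cap(t,t+L]=\emptyset\}.
\]
By the multivariate Mecke formula \cite[Theorem 4.4]{LP18}, for bounded measurable $\Psi$,
\begin{equation}\label{mecke}
\E\sum_{t_1,\dots,t_v\in\mathcal A\text{ distinct}}\Psi(t)=e^{-vL}\int_{I^v_L}\Psi(t)\,dt .
\end{equation}
Indeed, distinct points of $\mathcal A$ are more than $L$ apart, and the intervals $(t_i,t_i+L]$ that must be empty are then disjoint. The cases $v=1,2$ give
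\begin{align*}
\int_Ig(Y_t)\,dt&=e^L\,\E\Big[\sum_{t\in\mathcal A}g(Y_t)\,\Big|\,Y\Big],\\
\iint_{s,t\in I,\ t-s>L}f(Y_s)g(Y_t)\,ds\,dt&=e^{2L}\,\E\Big[\sum_{s<t\in\mathcal A}f(Y_s)g(Y_t)\,\Big|\,Y\Big].
\end{align*}
By Jensen's inequality it is enough to bound the $q$-th moment of the first sum and the $\frac q2$-th moment of the second.

Expand either power as a sum over $q$ points of $\mathcal A$, and group the terms according to which points coincide. By \eqref{mecke}, each of the finitely many patterns contributes at most the left-hand side of \eqref{separated}. Here $v$ is the number of distinct points and $\psi_i$ is the product of the factors sitting at $t_i$; the order constraints in the second sum only restrict the domain of integration. If $v\ge2$, the contribution is $\lesssim1$ by \eqref{products}. The case $v=1$ occurs only for the first sum, and contributes at most $T\|g\|_q^q\le1$. This proves \eqref{ros1}, and bounds the part of \eqref{ros2} where $t-s>L$.

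\smallskip
\textbf{Step 3, The diagonal.}
The part of the double integral where $t-s\le L$ is at most $\frac L2\int_I(f^2+g^2)(Y_t)\,dt$ in absolute value. By Lemma \ref{lem-norm} and \eqref{pmoments}, $M_{q/2,T}(f^2)+M_{q/2,T}(g^2)\lesssim1$. So \eqref{ros1}, with exponent $q/2$, completes the proof.
\end{proof}

We can now prove the variation inequality. It says that, once the values larger than the standard deviation of the integral are removed, the variation has bounded moments of all orders.

\begin{proposition}\label{prop-variation}
Let $G_1,\dots,G_N\in L^2(\mu_D)$ satisfy $\|G_k\|_2\le1$ and have ranks at least $m_k\ge1$. Let $r>2$, let $I$ be an interval of length $T\ge1$, and put $u_k=\sigma_{m_k}(T)$. There is a random variable $\Xi_I$, with $\|\Xi_I\|_q\le C_q$ for every $q<\infty$, such that the following holds. For any $a_1,\dots,a_N>0$, the lift of the path $S^k_t=a_k^{-1}\int_0^tG_k(Y_s)\,ds$ satisfies
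\begin{equation}\label{var1}
\|\mathbf S\|_{r\var;I}\le\Big(\max_k\frac{u_k}{a_k}\Big)\,\Xi_I+2\sum_{k=1}^N\frac1{a_k}\int_I\big(|G_k|\ind_{\{|G_k|>u_k\}}\big)(Y_t)\,dt .
\end{equation}
Moreover,
\begin{equation}\label{var2}
\E\,\|\mathbf S\|_{r\var;I}^2\le C\max_k\,(u_k/a_k)^2 .
\end{equation}
The constants depend only on $q$, $r$, $N$, $\theta$ and $\max_km_k$.
\end{proposition}

\begin{proof}
Take $m=\max_km_k$, so that $\sigma\le u_k$. Define
\[
g_k^T=\frac{G_k\ind_{\{|G_k|\le\sigma_{m_k}(T)\}}}{\sigma_{m_k}(T)},\qquad U^{T}_t=\Big(\int_0^tg^T_k(Y_s)\,ds\Big)_{k\le N},\qquad\Xi_I=\|\mathbf U^T\|_{r\var;I}.
\]
Then \eqref{var1} follows from Lemma \ref{lem-det}(a). Let $\tau_k=G_k\ind_{\{|G_k|>u_k\}}$. Since $\|\tau_k\|_1\le1/u_k$ and $\|\tau_k\|_2\le1$, Lemma \ref{lem-norm} gives
\begin{equation}\label{tail}
[\tau_k]_T+\big[\,|\tau_k|\,\big]_T\lesssim u_k .
\end{equation}
By the first part of that lemma, \eqref{var2} will therefore follow from \eqref{var1} and the moment bound on $\Xi_I$.

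To prove this bound, fix $q\in4\N$ with $q\ge r$, and set $F(T)=\sup_{|I|=T}\|\Xi_I\|_q$. As $|g_k^T|\le1$, we have $F(T)\le\sqrt N\,T$. Fix an integer $K\ge2$ with $2K^{1/r-1/2}\le\frac12$; this is where $r>2$ is used. Let $T\ge K$ and divide $I$ into intervals $I_1,\dots,I_K$ of length $T'=T/K$.

We first bound the increments over the $I_i$. By \eqref{tail} and $[G_k]_T\le u_k$, we have $[g^T_k]_T\lesssim1$. Also $\sigma^2\|g_k^T\|_q^q\le\sigma^2\|g_k^T\|_2^2\le1$. Hence $M_{q,T'}(g^T_k)\le M_{q,T}(g^T_k)\lesssim1$, and Proposition \ref{prop-rosenthal} gives
\begin{equation}\label{incr}
\big\|\,\|\mathbf U^T_{I_i}\|\,\big\|_q\lesssim1 .
\end{equation}

Next we lower the truncation level. Put $u_k'=\sigma_{m_k}(T')$ and write
\[
U^T=\Delta U^{T'}+Z,\qquad\Delta=\mathrm{diag}(u_k'/u_k).
\]
By \eqref{sigma}, $\Delta$ has norm at most $K^{-1/2}$. The remainder satisfies $|\dot Z^k_t|=f_k(Y_t)$, where $f_k=u_k^{-1}|G_k|\ind_{\{u_k'<|G_k|\le u_k\}}$. We have $0\le f_k\le1$ and $\|f_k\|_1\le(u_k')^{-2}\le\sigma_m(T')^{-2}$. Thus $\|f_k\|_p^p\le\sigma_m(T')^{-2}$ for all $p\ge1$, and $M_{q,T'}(f_k)\lesssim1$ by Lemma \ref{lem-norm}. By \eqref{ros1}, $|Z|_{1\var;I_i}$ is bounded in $L^q$. Lemma \ref{lem-det}(a) then yields
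\[
\big\|\,\|\mathbf U^T\|_{r\var;I_i}\big\|_q\le K^{-1/2}F(T')+C .
\]
Insert this and \eqref{incr} into Lemma \ref{lem-det}(b), and use Minkowski's inequality in $L^{q/r}$. We obtain
\[
F(T)\le CK+2K^{1/r}\big(K^{-1/2}F(T/K)+C\big)\le C'+\tfrac12F(T/K),
\]
with $C'$ independent of $T$. Since $F\le\sqrt N K$ on $[1,K]$, induction shows that $F$ is bounded on $[1,\infty)$.
\end{proof}

\subsection{Convergence of the iterated integrals}\label{sec-lift}

\begin{proposition}\label{prop-lift}
Let $G_k\in L^2(\mu_D)$ have rank at least $m_k\ge1$, where $\Lambda_{m_k}$ is slowly varying. Let $a_k(T)\gtrsim\sigma_{m_k}(T)$ and
\[
X^T_t=\Big(a_k(T)^{-1}\int_0^{tT}G_k(Y_s)\,ds\Big)_{k\le N},\qquad t\in[0,1].
\]
Suppose that, as $T\to\infty$, $X^T$ converges in finite dimensional distributions to a centred Wiener process $W$, and that $\E\XX^T_{s,t}\to(t-s)\Gamma$ for all $s<t$. Then $\X^T$ converges weakly in $\FC^{r\var}$ to the rough path \eqref{BRP}, for every $r\in(2,3)$, and $W$ has covariance $\Gamma+\Gamma^\top$.
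\end{proposition}

\begin{proof}
We may assume $\|G_k\|_2\le1$.

\smallskip
\textbf{Step 1, Tightness.}
By \eqref{var2}, $\|\X^T\|_{r'\var}$ is bounded in $L^2$ for every $r'>2$. Divide $[0,T]$ into $K$ equal intervals and apply \eqref{var1} on each. Now $u_k=\sigma_{m_k}(T/K)$, so $u_k/a_k(T)\lesssim K^{-1/2}$ and $u_k^2\ge T/K$. The last term of \eqref{var1} has expectation $\lesssim\sum_k\E[G_k^2;|G_k|>u_k]$, which tends to $0$ as $T\to\infty$ with $K$ fixed. The fourth moment bound on $\Xi$ therefore gives
\[
\limsup_{T\to\infty}\P\big(w_0(\X^T,1/K)>\lambda\big)\lesssim K\cdot K^{-2}\lambda^{-4}.
\]
By (R1), the family is tight.

\smallskip
\textbf{Step 2, The diagonal blocks.}
Fix $t\in(0,1]$, and let $t_i=it/K$ and $I_i=[t_{i-1},t_i]$. We claim that $R^T_K=\sum_{i=1}^K(\XX^T_{I_i}-\E\XX^T_{I_i})$ satisfies
\begin{equation}\label{blocks}
\lim_{K\to\infty}\limsup_{T\to\infty}\E|R_K^T|=0 .
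\end{equation}
The entry $(k,l)$ of $\XX^T_{I_i}$ is bilinear in $(G_k,G_l)$. By \eqref{var2} and homogeneity, its $L^1$ norm is $\lesssim K^{-1}\|G_k\|_2\|G_l\|_2$ once $tT\ge K$. So $\limsup_T\E|R^T_K|$ is continuous in the $G_k\in L^2$, uniformly in $K$. We may therefore assume that each $G_k$ is a polynomial of rank at least $m_k$.

The sum in Lemma \ref{lem-diagram} is then finite, and a vertex carrying $G_k$ has degree at least $m_k$. Lemma \ref{lem-graph}(a) and \eqref{sigma} give $\E|\XX^T_{I_i}|^2\lesssim K^{-2}$. If $|i-j|\ge2$, every graph in the covariance of entries of $\XX^T_{I_i}$ and $\XX^T_{I_j}$ has an edge joining two times at distance at least $tT/K$. By Lemma \ref{lem-graph}(b), this covariance tends to $0$ as $T\to\infty$. There are at most $3K$ pairs with $|i-j|\le1$, so Cauchy-Schwarz gives $\limsup_T\E|R^T_K|^2\lesssim K^{-1}$. This proves \eqref{blocks}.

\smallskip
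\textbf{Step 3, The limit.}
By Chen's relation,
\[
\XX^T_{0,t}=\sum_{i=1}^KX^T_{t_{i-1}}\otimes X^T_{I_i}+\sum_{i=1}^K\E\XX^T_{I_i}+R^T_K .
\]
As $T\to\infty$, the first two terms converge in law to $\sum_iW_{t_{i-1}}\otimes W_{I_i}+t\Gamma$. This holds jointly for finitely many $t$, and jointly with the values of $X^T$. As $K\to\infty$, the Riemann sums converge in $L^2$ to the It\^o integral. By \eqref{blocks} and \cite[Theorem 3.2]{Bil99}, $\X^T$ converges to \eqref{BRP} in finite dimensional distributions, and hence weakly by Step 1.

Finally, the identity $\XX^T_{0,1}+(\XX^T_{0,1})^\top=X^T_1\otimes X^T_1$ passes to the limit. Comparing it with It\^o's formula shows that $W$ has covariance $\Gamma+\Gamma^\top$.
\end{proof}

\subsection{Concluding the proof}\label{sec-conclusion}

We return to the fOU, with the notation of \S\ref{sec-fou}. Multiplying the $G_k$ by a constant, we assume $\|G_k\|_2\le1$. Steps 1--3 prove parts 1(a) and 2, Steps 4--6 prove 1(b), and Step 7 proves 1(c).

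\medskip
\textbf{Step 1, The Wiener components.}
Let $k,l\le n$. The function
\[
C_{kl}(u)=\E\big(G_k(y_0)G_l(y_u)\big)=\sum_jj!\,c_{k,j}c_{l,j}\,\rho(u)^j
\]
is symmetric in $k,l$, and with $\ell=(t-s)T$,
\[
\E\XX^{k,l,\epsilon}_{s,t}=\frac1{a_k(T)a_l(T)}\int_0^\ell(\ell-u)\,C_{kl}(u)\,du .
\]
If both functions are critical, of rank $m$, then $C_{kl}(u)\sim m!\,c_{k,m}c_{l,m}\kappa^m/u$. Otherwise $C_{kl}$ is integrable. In all cases the expectation converges to $(t-s)A^{k,l}$.

By Theorem \ref{thm-fdd} and \eqref{scales}, Proposition \ref{prop-lift} applies to the first $n$ components, with $Y=y$ and $\Gamma=A$. As $A$ is symmetric, $X^W$ has covariance $2A$, and \eqref{BRP} is its Stratonovich lift.

\medskip
\textbf{Step 2, The Hermite components.}
Let $k>n$. Then $|C_{kk}(u)|\lesssim|u|^{2h_k-2}$, so $\|X^{k,\epsilon}_{s,t}\|_2\lesssim|t-s|^{h_k}$ with $h_k>\frac12$. Kolmogorov's criterion gives equicontinuity in probability. Every interval is, up to its end points, a union of dyadic intervals with at most two from each generation. Hence, for $1/h_k<r'\le2$,
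\[
\E|X^{k,\epsilon}|_{r'\var}\le2\sum_{j\ge0}\Big(\sum_{i<2^j}\E\big|X^{k,\epsilon}_{i2^{-j},(i+1)2^{-j}}\big|^{r'}\Big)^{1/r'}\lesssim\sum_{j\ge0}2^{j(1/r'-h_k)}<\infty .
\]
By (R1), $X^{k,\epsilon}$ is tight in $r'$-variation for every $r'>1/h_k$.

\medskip
\textbf{Step 3, Joint convergence.}
The lift of the first $n$ components and the remaining unlifted components are jointly tight. In any limit point, the first level has the law of $(X^W,X^Z)$ by Theorem \ref{thm-fdd}. By Step 1, the lifted part is almost surely the Stratonovich lift of $X^W$, which is a measurable function of $X^W$. The limit point is therefore unique.

Choose $r'<2$ with $r'>1/h_k$ for all $k>n$. If $r>2$ is close enough to $2$, then $\frac1r+\frac1{r'}>1$, and (R3) gives $\X^\epsilon\to\X$ in $\FC^{r\var}$. This implies convergence for all larger $r$.

\medskip
\textbf{Step 4, Necessity of \eqref{criterion}.}
From now on $Y$ is the block process. We use the norms $[\cdot]_\ell$ and $M_{q,\ell}$ with an integer $m$ so large that $\theta^m$ is integrable, so that $\sigma_m(\ell)^2\lesssim\ell$. Note that $\X^\epsilon\in\FC^\gamma$ if $\gamma\le\frac12$, since $\dot X^\epsilon\in L^2$ almost surely.

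Suppose that $\X^\epsilon$ converges in $\FC^\gamma$. By (R2), $w_\gamma(\X^\epsilon,\epsilon)\to0$ in probability. Fix $\lambda>0$. The indicator of the event $\{\|\X^\epsilon\|_{\gamma;[j\epsilon,(j+1)\epsilon]}>\lambda\}$ has the form $f(Y_j)$, where $f$ depends on $\epsilon$ but not on $j$. Let $\pi=\|f\|_1$, and suppose that $T\pi\ge c$ along a sequence, for some $c\in(0,1]$.

Take $\ell=\lfloor T\rfloor\wedge\lceil1/\pi\rceil$, so that $c/2\le\ell\pi\le2$, and let $Q=\sum_{j<\ell}f(Y_j)$. By Lemma \ref{lem-norm}, $\|Q\|_2\lesssim\ell\pi+\sqrt{\ell\pi}\lesssim1$. Hence
\[
\P\big(w_\gamma(\X^\epsilon,\epsilon)>\lambda\big)\ge\P(Q>0)\ge\frac{(\E Q)^2}{\E Q^2}\gtrsim c^2,
\]
which is a contradiction. So \eqref{criterion} holds.

\medskip
\textbf{Step 5, Two tail estimates.}
Let $f\ge0$ be measurable, $q\in2\N$, $u>0$, and let $I$ be an interval of length $\ell$ with integer end points. We claim that
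\begin{equation}\label{FN}
\P\Big(\int_If(Y_t)\,dt>u\Big)\lesssim\Big(\frac{\ell\|f\|_1}u\Big)^{q/2}+\ell\,\E\big[1\wedge(f/u)^q\big].
\end{equation}
We may assume $\ell\|f\|_1\le u$. Outside an event of probability at most $\ell\,\mu_\infty(f>u)$, we can replace $f$ by $\tilde f=f\ind_{\{f\le u\}}$. Lemma \ref{lem-norm} gives $[\tilde f]_\ell\lesssim(\ell u\|f\|_1)^{1/2}$. Now \eqref{FN} follows from \eqref{ros1} and Markov's inequality.

Next, let $b$ be continuous, increasing and regularly varying of index $1/p>0$. We call a random variable $f\ge0$ \emph{$b$-negligible} if $T\,\P(f>\lambda b(T))\to0$ as $T\to\infty$, for all $\lambda>0$. Equivalently, $\P(f>u)=o(1/b^{-1}(u))$, where the inverse function $b^{-1}$ is regularly varying of index $p$. For such $f$ and $0<\beta<p<q$, Karamata's theorem \cite[\S1.5]{BGT87} gives
\begin{equation}\label{karamata}
u^{-\beta}\,\E[f^\beta;f>u]+\E\big[1\wedge(f/u)^q\big]=o\big(1/b^{-1}(u)\big).
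\end{equation}
Fix $\lambda,\gamma'>0$. Potter's bounds \cite[\S1.5]{BGT87} give $b^{-1}(\lambda b(T)\ell^{\gamma'})\gtrsim T\ell^{\gamma'p/2}$ for large $T$ and all $\ell\ge1$. Consequently
\begin{equation}\label{potter}
\lim_{T\to\infty}T\sum_{\ell=1,2,4,\dots}\E\Big[1\wedge\Big(\frac f{\lambda b(T)\ell^{\gamma'}}\Big)^q\Big]=0 .
\end{equation}

\medskip
\textbf{Step 6, Sufficiency of \eqref{criterion}.}
Let $(S,\mathbb S)$ be the lift of the unscaled path $S^k_t=\int_0^tG_k(y_s)\,ds$, and put
\[
\xi_k=|S^k|_{\gamma;[0,1]},\qquad\xi_{kl}=|\mathbb S^{k,l}|_{2\gamma;[0,1]},\qquad b_k(T)=a_k(T)T^{-\gamma}.
\]
The function $b_k$ is regularly varying of index $h_k-\gamma$. By scaling, \eqref{criterion} says exactly that each $\xi_k$ is $b_k$-negligible and each $\xi_{kl}$ is $b_kb_l$-negligible.

Define functions of the block process by
\[
g_k(Y_0)=S^k_1,\qquad g_{kl}(Y_0)=\tfrac12\big(\mathbb S^{k,l}_{0,1}-\mathbb S^{l,k}_{0,1}\big).
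\]
Then $g_k$ has rank at least $m_k$, $\|g_k\|_2\le1$ and $\|g_{kl}\|_1\le1$. Moreover $|g_k|$ is $b_k$-negligible and $|g_{kl}|$ is $b_kb_l$-negligible. The path $\bar S^k_t=\int_0^tg_k(Y_s)\,ds$ is the linear interpolation of $S^k$ at the integers. If $I$ has integer end points, Chen's relation gives
\[
S_I=\bar S_I,\qquad\mathbb S^{k,l}_I=\bar{\mathbb S}^{k,l}_I+\int_Ig_{kl}(Y_t)\,dt .
\]
Let $h=\min_kh_k$, $\ell=|I|\le T$ and $f_{k,\ell}=|g_k|\ind_{\{|g_k|>\sigma_{m_k}(\ell)\}}$. Apply \eqref{var1} to the $g_k$, with $a_k=a_k(T)$, and use \eqref{scales}. This gives
\begin{equation}\label{three}
\|\X^\epsilon_{\epsilon I}\|\lesssim\Big(\frac\ell T\Big)^h\Xi_I+\sum_k\frac1{a_k}\int_If_{k,\ell}(Y_t)\,dt+\sum_{k,l}\Big(\frac1{a_ka_l}\int_I|g_{kl}|(Y_t)\,dt\Big)^{1/2}.
\end{equation}

Fix $\lambda>0$ and $q\in4\N$ with $q(h-\gamma)\ge4$. We bound the probability that a term of \eqref{three} exceeds $\lambda(\ell/T)^\gamma$, with constants that may depend on $\lambda$.
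\begin{itemize}
\item For the first term, Markov's inequality gives $(\ell/T)^{q(h-\gamma)}\le(\ell/T)^2$.
\item For the second, use \eqref{FN} with $u=\lambda b_k\ell^\gamma$. We have $\ell\|f_{k,\ell}\|_1\le\ell/\sigma_{m_k}(\ell)\le\sigma_{m_k}(\ell)$, so $\ell\|f_{k,\ell}\|_1/u\lesssim(\ell/T)^{h-\gamma}$ by \eqref{scales}. The probability is $\lesssim(\ell/T)^2+\ell\,\E[1\wedge(|g_k|/u)^q]$.
\item For the third, use \eqref{FN} with $u=\lambda^2b_kb_l\ell^{2\gamma}$. We have $\ell\|g_{kl}\|_1\le\sigma_{m_k}(\ell)\sigma_{m_l}(\ell)$, so $\ell\|g_{kl}\|_1/u\lesssim(\ell/T)^{2(h-\gamma)}$. The probability is $\lesssim(\ell/T)^2+\ell\,\E[1\wedge(|g_{kl}|/u)^q]$.
\end{itemize}
Let $\mathcal D_\delta$ be the set of intervals $[i\ell,(i+1)\ell]\subset[0,T]$, where $i$ is an integer and $\ell\in\{1,2,4,\dots\}$ satisfies $\ell\le\delta T$. It contains at most $T/\ell$ intervals of length $\ell$. Summing the three bounds and using \eqref{potter}, we get for every $\lambda>0$
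\begin{equation}\label{dyadic}
\limsup_{\epsilon\to0}\P\Big(\max_{I\in\mathcal D_\delta}\frac{\|\X^\epsilon_{\epsilon I}\|}{(\epsilon|I|)^\gamma}>\lambda\Big)\le C_\lambda\,\delta .
\end{equation}

If $0<t-s\le\delta$, then $[sT,tT]$ is a union of intervals from $\mathcal D_\delta$, at most two of each length, and of at most two further pieces, each lying in some $[j,j+1]$. By subadditivity,
\[
w_\gamma(\X^\epsilon,\delta)\lesssim\max_{I\in\mathcal D_\delta}\frac{\|\X^\epsilon_{\epsilon I}\|}{(\epsilon|I|)^\gamma}+\max_{0\le j\le T}\|\X^\epsilon\|_{\gamma;[j\epsilon,(j+1)\epsilon]} .
\]
The last maximum tends to $0$ in probability, by \eqref{criterion} and stationarity. Together with \eqref{dyadic} this gives \eqref{equi}. So $\X^\epsilon$ is tight in $\FC^\gamma$, and Step 3 identifies the limit.

\medskip
\textbf{Step 7, The explicit condition.}
The inverse $b_k^{-1}(u)$ is of order $u^{p_k}(\ln u)^{-p_k/2}$ in the critical case, and equals $u^{p_k}$ otherwise. The hypothesis of (c) thus says that $|G_k(y_0)|$ is $b_k$-negligible. Let $\beta=1/(1-\gamma)$. Since $h_k<1$, we have $\beta<p_k$. Hence $G_k\in L^\beta(\mu)$, and $\X^\epsilon$ takes values in $\FC^\gamma$.

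Put $\zeta_k=(\int_0^1|G_k(y_s)|^\beta ds)^{1/\beta}$. H\"older's inequality gives $\xi_k\le\zeta_k$ and $\xi_{kl}\le\zeta_k\zeta_l$. Moreover
\[
\P(\zeta_k>2u)\le\P\Big(\int_0^1\big(|G_k|^\beta\ind_{\{|G_k|>u\}}\big)(y_s)\,ds>u^\beta\Big)\le u^{-\beta}\,\E\big[|G_k|^\beta;|G_k|>u\big].
\]
By \eqref{karamata}, $\zeta_k$ is $b_k$-negligible, and therefore $\zeta_k\zeta_l$ is $b_kb_l$-negligible. So \eqref{criterion} holds. This completes the proof of Theorem \ref{thm-A}.\qed

\section{Appendix: The rough Breuer-Major theorem}

\begin{proof}[Proof of Theorem \ref{thm-C}]
We verify the hypotheses of Proposition \ref{prop-lift}, with $m_k=m$ and $a_k(T)=\sqrt T$. Let $R(u)$ be the operator norm of $\E(Y_0\otimes Y_u)$. For $|u|>1$, take $\theta(u)=R(u)$ in continuous time and $\theta(u)=R(\lfloor u\rfloor)\vee R(\lceil u\rceil)$ in discrete time. Then $\theta^m$ is integrable.

Also $\theta(u)\to0$ at infinity. This is clear in discrete time. In continuous time it holds because a jointly measurable stationary process with finite variance has a uniformly continuous covariance. So Assumption \ref{ass} is satisfied, and $\Lambda_m$ converges and is therefore slowly varying.

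We have $|\E[G_k(Y_s)G_l(Y_t)]|\le\theta(t-s)^m\|G_k\|_2\|G_l\|_2$. Dominated convergence gives $\E\XX^T_{s,t}\to(t-s)\Gamma$, and shows that the covariance of $X^T$ converges to that of $W$.

It remains to check that the finite dimensional distributions are asymptotically Gaussian. This is the classical Breuer-Major theorem \cite{BM83,Arc94,BH02}, and we recall the argument to cover the present generality. By Lemma \ref{lem-norm} we may assume that the $G_k$ are polynomials. By Lemma \ref{lem-diagram}, a joint cumulant of order $v\ge3$ of values of $X^T$ is bounded by a finite linear combination of the quantities
\[
T^{-v/2}\int_{[0,T]^v}\theta^\nu(t)\,dt,
\]
where $\nu$ is connected and all its degrees are at least $m$.

Fix $\delta\in(0,1)$. By Lemma \ref{lem-graph}(b), the region where some edge joins two times at distance at least $\delta T$ contributes $o(1)$. Elsewhere all the $t_i$ are within $v\delta T$ of $t_1$, so they all lie in one of $\lceil1/\delta\rceil$ fixed intervals of length $(2v+1)\delta T$. By Lemma \ref{lem-graph}(a), this region contributes $O(\delta^{v/2-1})$. Letting $\delta\to0$ shows that all cumulants of order at least three vanish in the limit.
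\end{proof}

\end{document}
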